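\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fs}{f^{\star}}
\newcommand{\pen}{\mathrm{pen}_n}

\title{A Short Proof of the Resolvability Risk Bounds for Ridge Function Combinations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\fs$ be a bounded regression function on $[-1,1]^d$, fitted by a combination of Lipschitz ridge functions. Klusowski and Barron bounded the risk of the penalized least squares fit, and of its greedy version, by an index of resolvability. Three of their penalties are meant for high dimensions, and a fourth gives a rate faster than $n^{-1/2}$ in moderate dimensions. We derive all four from one elementary exponential inequality. It permits a Kraft sum to run over sets of fits, each charged its Rademacher average, so that no fit has to be approximated by a simpler one. The proof is self-contained and uses no random sparsification, chaining, local complexities or imported concentration theorem.
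\end{abstract}

\section{Introduction}

A network with one hidden layer is a finite sum $f=\sum_h\beta_hh$, with $\beta_h\ge0$, of members of the library
\[
\cH=\{x\mapsto\pm\phi(\theta\cdot x):\|\theta\|_1\le v_0\},\qquad x\in[-1,1]^d .
\]
Let $\cF$ be the set of these sums. The variation $v_f$ is the infimum of $\|\beta\|_1$ over the representations of $f$. We assume that $|\phi|\le1$ and that $\phi$ is $1$-Lipschitz, which is the normalization behind the constants in \cite{KB}. For a Lipschitz constant $L_1$, rescale $\theta$ and read $L_1v_0$ for $v_0$.

We observe $n$ independent copies $(X_i,Y_i)$ of $(X,Y)$. Here $X$ has an arbitrary law $P$ on the cube, $Y=\fs(X)+\varepsilon$, and $|\fs|\le B$. The noise satisfies $\E[\varepsilon|X]=0$ and $\E[|\varepsilon|^k|X]\le\frac12k!\,\sigma^2\eta^{k-2}$ for $k\ge2$. Summing the exponential series gives
\begin{equation}\label{bern}
\E[e^{\lambda\varepsilon}|X]\le\exp\Big\{\frac{\lambda^2\sigma^2}{2(1-\eta|\lambda|)}\Big\},\qquad \eta|\lambda|<1 .
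\end{equation}
Write $\|\cdot\|$ for the norm of $L^2(P)$ and $\|\cdot\|_n$ for its empirical version. Fix $B_n\ge B$, let $T$ clip a number to $[-B_n,B_n]$, and put $K=B+B_n$ and $T_n=2\sum_i(Y_i^2-B_n^2)_+$. For arbitrary $\delta_1,\delta_2>0$, the constants of \cite{KB} are
\[
\tau=(1+\delta_1)(1+\delta_2),\qquad
\gamma_n=\frac{(2+\delta_1)^2K^2}{4\delta_1\tau}+2\Big(1+\frac1{\delta_2}\Big)\sigma^2+2K\eta .
\]
Note that $\tau\gamma_n\ge2K^2$.

The main theorem of Klusowski and Barron \cite[Theorem 2]{KB} concerns a minimizer $\hat f$ of $\|Y-f\|_n^2+\pen(f)/n$ over $\cF$. It asserts that
\begin{equation}\label{risk}
\E\|T\hat f-\fs\|^2\le(\tau+1)\inf_{f\in\cF}\big\{\|f-\fs\|^2+\E\,\pen(f)/n\big\},
\end{equation}
with a companion bound for greedy fits, whenever $\pen(f)/n\ge w(v_f)+T_n/n$ for one of four functions $w$. To list them, set
\[
u_n=\frac{\gamma_nv_0^2\log(d+1)}{n},\qquad s_n=\frac{d\gamma_n\log(n/d+1)}{n}.
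\]
\begin{itemize}
\item High dimension, with $v_0\ge1$:
\begin{equation}\tag{I}
w(v)=16v(B_n^2u_n)^{1/4}+8(B_n^2u_n)^{1/2}.
\end{equation}
\item High dimension and no noise, with $v_0\ge1$:
\begin{equation}\tag{II}
w(v)=16v^{4/3}u_n^{1/3}+4(v^{4/3}+1)u_n^{2/3}.
\end{equation}
\item High dimension, with $v_0\ge1$ and any constant $C>0$:
\begin{equation}\tag{III}
w(v)=C\Big(v^{4/3}+\frac vn\sum_{i}|Y_i|\Big)u_n^{1/3}+(33/C)^3\tau^2u_n .
\end{equation}
\item Moderate dimension, with $\gamma_n\ge B_n^2$ and $s_n^{1/(2(d+3))}\le1/3$:
\begin{equation}\tag{IV}
w(v)=(60vv_0+v_0^{-2})\,s_n^{\frac12+\frac1{2(d+3)}}+s_n^{\frac12+\frac3{2(d+3)}}+s_n .
\end{equation}
\end{itemize}

Penalties (I), (II) and (IV) have exactly the constants of \cite{KB}. The two conditions on (IV) are the ones imposed in Section 7 of that paper. Penalty (III) is given there only in order of magnitude, and under the further assumption that $\phi'$ is Lipschitz, which we do not need.

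Lower order terms that do not depend on the fit are treated as negligible in \cite{KB}. We have made them explicit in two places: the last term of (III), and the convention $v_0\ge1$. For $v_0<1$ we prove (I)--(III) after adding a multiple of $u_n$ to $w$. Such terms do not change the estimator, and they cannot simply be omitted. To see this, take $\phi\equiv1$, $\fs=0$, $Y=\pm1$ and $B_n\ge1$. Without the last term of (III), the right side of \eqref{risk} is zero, although $\hat f\ne0$ when all $Y_i=1$ and $Cu_n^{1/3}<2$. Under (I) with $v_0\to0$, the right side tends to zero while the risk tends to $1/n$.

All four cases will follow from the two penalties in Table \ref{tab}, which are established in Theorem \ref{thm:pen}.

\begin{table}[h]
\centering
\caption{The two basic penalties. $N$ balls of radius $\epsilon$ cover the inner parameters.}\label{tab}
\begin{tabular}{lll}
\hline\hline
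Term depending on the fit & Constant term & Cases obtained\\
\hline
$24B_n\epsilon\,v_f\sqrt{\log(2d)/n}$ & $(3+2/\epsilon)N\gamma_n/n$ & (I) and (IV)\\
$\mu v_f^{4/3}$, any $\mu>0$ & of order $u_n^2/\mu^3$ & (II) and (III)\\
\hline
\end{tabular}
\end{table}

\section{What has been simplified?}

The proof in \cite{KB}, which builds on \cite{HCB}, starts from a risk bound for countable classes satisfying Kraft's inequality. Every fit must then be replaced by a member of such a class. This takes separate random constructions: sampling of the outer weights, of the inner weights, of both together, and stratified sampling with two nets. Each replacement error must also be carried through the truncation.

Later arguments treat the two regimes by different means. In high dimensions, Rademacher contraction \cite{LT,BM} gives the rate $\sqrt{(\log d)/n}$ for ramp networks. E, Ma and Wu \cite{EMW} combine it with a deviation bound and a union over values of the norm. Barron and Klusowski \cite{BK} reach penalized estimators by way of metric entropy. These bounds stop at $n^{-1/2}$, so they do not give (IV). Faster rates in fixed dimension are proved for ramp networks with bounded responses by Yang and Zhou \cite{YZ}; see also \cite{LLS}. Their exponent is sharper than that of (IV). Their proof requires an estimate of local Rademacher complexities, a concentration inequality and a localized uniform law, with constants that depend on $d$.

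Here one argument serves both regimes. We sort the fits by how much outer weight they place in each of $N$ balls of inner parameters. Lemma \ref{lem:main} charges each resulting set its ordinary Rademacher average, with no term for its diameter. What remains is a geometric series. The high-dimensional case is $N=1$. The contraction and tail estimates that we need are instances of the same lemma.

\section{Greedy fits}

Let $\omega$ be a convex function on $[0,\infty)$, possibly depending on the data, and let $c\ge1$. The greedy pursuit of \cite{HCB,KB} starts from $\hat f_0=0$ and $V_0=0$. At step $m$ it picks $h_m\in\cH$ whose empirical inner product with $Y-\hat f_{m-1}$ is at least $1/c$ times the supremum over $\cH$. It then sets
\[
\hat f_m=(1-\alpha)\hat f_{m-1}+\beta h_m,\qquad V_m=(1-\alpha)V_{m-1}+\beta,
\]
where $\alpha\in[0,1]$ and $\beta\ge0$ minimize $\|Y-\hat f_m\|_n^2+\omega(V_m)$. Clearly $v_{\hat f_m}\le V_m$. The next proof is the usual one \cite{Jones,KB}, included for completeness.

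\begin{theorem}\label{thm:greedy}
For $f\in\cF$, put $b_f=c^2v_f^2+2(c+1)v_f\|Y\|_n-\|f\|_n^2\ge0$. Then
\[
\|Y-\hat f_m\|_n^2+\omega(V_m)\le\|Y-f\|_n^2+\omega(cv_f)+4b_f/m .
\]
\end{theorem}

\begin{proof}
Let $R=Y-\hat f_{m-1}$ and $q=cv_fh_m$. The choice of $h_m$ gives $\langle R,q\rangle_n\ge\langle R,f\rangle_n$, so that $2\langle R,Y-q\rangle_n\le\|R\|_n^2+\|Y-f\|_n^2$. Also $\|Y-q\|_n^2-\|Y-f\|_n^2\le b_f$ by the Cauchy--Schwarz inequality. Expanding the square,
\[
\|(1-\alpha)R+\alpha(Y-q)\|_n^2\le(1-\alpha)\|R\|_n^2+\alpha\|Y-f\|_n^2+\alpha^2b_f .
\]
Let $e_m=\|Y-\hat f_m\|_n^2+\omega(V_m)-\|Y-f\|_n^2-\omega(cv_f)$. Trying $\beta=\alpha cv_f$ and using the convexity of $\omega$, we get $e_m\le(1-\alpha)e_{m-1}+\alpha^2b_f$ for every $\alpha\in[0,1]$. With $\alpha=2/(m+1)$, induction gives $e_m\le4b_f/(m+1)$ for $m\ge1$.
\end{proof}

\section{Risk bounds}

\subsection{The main theorem}

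\begin{theorem}[Klusowski and Barron]\label{thm:main}
Let $w$ be any of \textup{(I)--(IV)}. If $\pen(f)/n\ge w(v_f)+T_n/n$, then the penalized least squares estimator satisfies \eqref{risk}. If $\pen(f)=n\omega(v_f)$ for a convex $\omega\ge w+T_n/n$, then the greedy estimator satisfies
\[
\E\|T\hat f_m-\fs\|^2\le(\tau+1)\inf_{f\in\cF}\big\{\|f-\fs\|^2+\E\,\pen(cf)/n+4\E b_f/m\big\}.
\]
\end{theorem}

Put $P_n(f)=\|Y-f\|_n^2-\|Y-\fs\|_n^2$, whose mean is $\|f-\fs\|^2$. Call $w$ \emph{valid} if every estimator $\hat f$ with values in $\cF$ satisfies
\begin{equation}\label{valid}
\E\|T\hat f-\fs\|^2\le(\tau+1)\,\E\big[P_n(\hat f)+w(v_{\hat f})+T_n/n\big].
\end{equation}
Any function above a valid one is valid. For a valid nondecreasing $w$, both claims of Theorem \ref{thm:main} follow by bounding the bracket in terms of a fixed $f$. For the first claim use the definition of $\hat f$, and for the second use Theorem \ref{thm:greedy}.

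Both claims are also immediate when $(\tau+1)w(0)\ge K^2$, since the risk never exceeds $K^2$. As $\tau\gamma_n\ge2K^2$, $\tau>1$ and $K\le2B_n$, it remains to prove that each of (I)--(IV) is valid when
\begin{equation}\label{small}
w(0)<\min\{\gamma_n/2,\ 2B_n^2\}.
\end{equation}
This is done in Sections \ref{sec:high} and \ref{sec:mod}.

The rates in \cite{KB} are read off as follows. If $\fs$ has finite variation $v_{\fs}$, it is by definition an $L^2(P)$ limit of fits with $v_f\to v_{\fs}$. For the smallest allowed penalty, the infimum in \eqref{risk} is then at most $\E w(v_{\fs})+\E T_n/n$. If $\E e^{|\varepsilon|/\nu}<\infty$ and $B_n\ge B+\sqrt2\,\nu\log n$, then
\[
\E T_n\le2n\,\E\big[Y^2;\,|\varepsilon|>B_n-B\big]\le2\,\E\big[Y^2e^{|\varepsilon|/(\sqrt2\nu)}\big]=O(1).
\]
In the same way $B_n\ge B+\sqrt{2\nu\log n}$ suffices when $\E e^{\varepsilon^2/\nu}<\infty$. The greedy term is $O(1/m)$. It is negligible in (I)--(III) for $m\ge\sqrt n$, and in all cases for $m\ge n$.

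\subsection{A Kraft inequality for sets of fits}

Let $\Lambda=6B_n$. When there is no noise, $\Lambda=4\sqrt{\gamma_n}$ may be used instead. Given points $x_1,\dots,x_{2n}$ of the cube and independent uniform signs $\xi_i$, write
\[
\xi(f)=\sum_{i=1}^{2n}\xi_if(x_i).
\]
The suprema over fits below involve continuous functions of the pair $(f,v_f)$, which lies in the separable space $C([-1,1]^d)\times\R$. They may therefore be taken over countable sets.

\begin{theorem}\label{thm:kraft}
Let $w$ be continuous and nonrandom, and let $\cF$ be the union of countably many sets $\cF_k$. Then $w$ is valid provided that, for all $x_1,\dots,x_{2n}$,
\begin{equation}\label{kraft}
\sum_k\exp\Big\{\frac1{\gamma_n}\E\sup_{f\in\cF_k}\big[\Lambda\,\xi(f)-nw(v_f)\big]\Big\}\le1 .
\end{equation}
\end{theorem}

When each $\cF_k$ is a single function, \eqref{kraft} is Kraft's inequality for the code lengths $nw(v_f)/\gamma_n$.

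\begin{proof}
We first replace the relative loss by a Lipschitz one. For real $z$, let $g_i(z)=Tz-\fs(X_i)$ and
\[
\ell_i(z)=(TY_i-Tz)^2+2(Y_i^2-B_n^2)_+-\varepsilon_i^2 .
\]
This function is $4B_n$-Lipschitz, and we claim that
\begin{equation}\label{loss}
\sum_i\ell_i(f(X_i))\le nP_n(f)+T_n,\qquad
\E\big[e^{-\ell_i(z)/\gamma_n}\big|X_i\big]\le\exp\Big\{-\frac{g_i(z)^2}{(1+\delta_2)\gamma_n}\Big\}.
\end{equation}
The first bound holds because $T$ is $1$-Lipschitz. For the second, note that when $|y|>B_n$,
\[
(y-Tz)^2-(Ty-Tz)^2\le(|y|-B_n)(|y|+3B_n)\le2(y^2-B_n^2).
\]
Hence $\ell_i(z)\ge(Y_i-Tz)^2-\varepsilon_i^2=g_i(z)^2-2\varepsilon_ig_i(z)$. Now apply \eqref{bern} with $\lambda=2g_i(z)/\gamma_n$, using $|g_i|\le K$ and $2\sigma^2/(\gamma_n-2K\eta)\le\delta_2/(1+\delta_2)$. Without noise, the choice $\ell_i=g_i^2/(1+\delta_2)$ also satisfies \eqref{loss}, and it is $2K/(1+\delta_2)$-Lipschitz.

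Next, generate the inputs together with an independent copy. Draw $U_{i1},U_{i2}$ independently from $P$, draw $J_i$ uniformly from $\{1,2\}$, and set $X_i=U_{i,J_i}$ and $X_i'=U_{i,3-J_i}$. Then draw $Y_i$ given $X_i$. Condition on all the $U_{ij}$. The random functions
\[
Z_i(z_1,z_2)=\frac1{\gamma_n}\Big\{\frac{(Tz_{3-J_i}-\fs(X_i'))^2}{\tau+1}-\ell_i(z_{J_i})\Big\}
\]
are independent. They are $(\Lambda/\gamma_n)$-Lipschitz for the maximum norm, since $2K/(\tau+1)+4B_n\le6B_n$. Without noise, the corresponding sum is at most $2K(2+\delta_1)/\tau\le4\sqrt{\gamma_n}$, because $\delta_1\le\tau$.

Fix $(z_1,z_2)$ and put $G_j=(Tz_j-\fs(U_{ij}))^2/(\tau\gamma_n)$. Use \eqref{loss} and average over $J_i$ to get
\[
\E e^{Z_i(z_1,z_2)}\le\frac{e^{G_2-(1+\delta_1)G_1}+e^{G_1-(1+\delta_1)G_2}}2
=e^{-\delta_1(G_1+G_2)/2}\cosh\frac{(2+\delta_1)(G_1-G_2)}2\le1 .
\]
The last step uses $\cosh y\le e^{y^2/2}$ and
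\[
(G_1-G_2)^2\le\frac{K^2}{\tau\gamma_n}(G_1+G_2)\le\frac{4\delta_1}{(2+\delta_1)^2}(G_1+G_2).
\]

Apply Lemma \ref{lem:main} to each $\cF_k$, with the $U_{ij}$ as the $2n$ points, and sum over $k$. By \eqref{kraft},
\[
\E\exp\sup_{f\in\cF}\Big\{\sum_iZ_i\big(f(U_{i1}),f(U_{i2})\big)-\frac{nw(v_f)}{\gamma_n}\Big\}\le1 .
\]
By Jensen's inequality the supremum has mean at most zero. Remove the conditioning, take $f=\hat f$, and use the first bound in \eqref{loss}. Since the $X_i'$ are independent of the data, the result is \eqref{valid}.
\end{proof}

\subsection{Two valid penalties}

\begin{theorem}\label{thm:pen}
\begin{enumerate}[(a)]
\item If $\{\theta:\|\theta\|_1\le v_0\}$ is covered by $N$ balls of $\ell_1$ radius $\epsilon$, then a valid choice is
\[
w(v)=4\Lambda\epsilon v\sqrt{\frac{\log(2d)}n}+\Big(3+\frac2\epsilon\Big)\frac{N\gamma_n}n .
\]
\item For every $\mu>0$, a valid choice is
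\[
w(v)=\mu v^{4/3}+\frac{108\Lambda^4u_n^2}{\gamma_n^2\mu^3}\max\{1,v_0^{-4}\}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(a) The $N$ balls and the two signs give classes $\cG_1,\dots,\cG_{2N}$ of ridge functions that cover $\cH$. Let $W_j=\sup_{h\in\cG_j}\xi(h)$ and $\rho=2\epsilon\sqrt{n\log(2d)}$. Lemma \ref{lem:ridge} gives $\E W_j\le\rho$ and, on integrating the tail, $\E(W_j)_+\le\rho+\sqrt{\pi n}$. Define $\Delta$ by $\Lambda\rho\Delta=\gamma_n\log2$.

Given a representation of $f$, assign each term to a class that contains it, and let $m_j$ be the total weight assigned to $\cG_j$. For $k\in\{0,1,\dots\}^{2N}$, write $|k|=\sum_jk_j$. Let $\cF_k$ consist of the $f$ with $v_f\ge\Delta|k|$ that have a representation with $\lfloor m_j/\Delta\rfloor=k_j$ for all $j$. These sets cover $\cF$: use a representation whose total weight is below the first multiple of $\Delta$ that exceeds $v_f$. On $\cF_k$,
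\[
\xi(f)\le\sum_jm_jW_j\le\Delta\sum_j\big(k_jW_j+(W_j)_+\big),\qquad
nw(v_f)\ge2\Lambda\rho\Delta|k|+nw(0).
\]
The $k$th term of \eqref{kraft} is therefore at most $2^{-|k|+2N(1+\sqrt{\pi n}/\rho)}e^{-nw(0)/\gamma_n}$. Since $\sum_k2^{-|k|}=2^{2N}$, condition \eqref{kraft} follows from
\[
2N\big(2+\sqrt{\pi n}/\rho\big)\log2\le N(3+2/\epsilon)=nw(0)/\gamma_n .
\]

(b) Here the single set $\cF$ suffices. Let $W=\sup_{h\in\cH}\xi(h)\ge0$, so that $\xi(f)\le v_fW$. Maximizing over $v_f\ge0$,
\[
\Lambda\xi(f)/n-\mu v_f^{4/3}\le\frac{27(\Lambda W/n)^4}{256\mu^3}.
\]
Lemma \ref{lem:ridge}, with $\epsilon=v_0$ and both signs, gives $\E(W-\rho)_+^4\le\int_0^\infty8y^3e^{-y^2/(4n)}dy=64n^2$. Thus
\[
(\E W^4)^{1/4}\le\sqrt{2n}\,\big(v_0\sqrt{2\log(2d)}+2\big)\le4\max\{1,v_0\}\sqrt{2n\log(d+1)} .
\]
For $d\ge2$ the last step holds because $\sqrt{2\log(2d)}$ and $2$ are each at most $2\sqrt{\log(d+1)}$. For $d=1$ it holds because $\sqrt{2\log2}+2<3.2<4\sqrt{\log2}$. Hence $\E(W/n)^4\le1024(u_n/\gamma_n)^2\max\{1,v_0^{-4}\}$, and the expected supremum in \eqref{kraft} is at most zero.
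\end{proof}

What is left of Theorem \ref{thm:main} is a comparison of constants.

\section{Penalties in high dimensions}\label{sec:high}

\subsection{Noise case, penalty (I)}

Take $\epsilon=v_0\ge1$ and $N=1$ in Theorem \ref{thm:pen}(a). Since $\log(2d)\le2\log(d+1)$, the slope is at most $34B_n\sqrt{u_n/\gamma_n}$. The constant term is at most $5\gamma_n/n\le8u_n$.

Penalty (I) equals $v\sqrt{32a}+a$, where $a^2=64B_n^2u_n$. The two bounds on $a=w(0)$ in \eqref{small} give $a>128B_n^2u_n/\gamma_n$ and $a>32u_n$. So the slope of (I) exceeds $64B_n\sqrt{u_n/\gamma_n}$ and its constant term exceeds $32u_n$. Hence (I) is valid.

\subsection{No noise case, penalty (II)}

Let $y=u_n^{1/3}$. Penalty (II) equals $\mu v^{4/3}+4y^2$ with $\mu=4y(4+y)$. With $\Lambda=4\sqrt{\gamma_n}$, the constant term in Theorem \ref{thm:pen}(b) is $432y^3/(4+y)^3$. This is at most $4y^2$, because $(2+2+y)^3\ge108y$ by the inequality of arithmetic and geometric means. Hence (II) is valid.

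\subsection{Noise case, penalty (III)}

Take $\mu=Cu_n^{1/3}$ and $\Lambda=6B_n$ in Theorem \ref{thm:pen}(b). Since $B_n^2\le\tau\gamma_n/2$, the constant term is at most $108\cdot324\,\tau^2u_n/C^3\le(33/C)^3\tau^2u_n$. Hence (III) is valid, even without its term in $\sum_i|Y_i|$.

In these three cases, $v_0\ge1$ was used only to bound the constant term of Theorem \ref{thm:pen}. For $v_0<1$ that term is still at most a multiple of $u_n$, depending only on $v_0$, $C$ and $\tau$. This gives the extension stated in the introduction.

\section{Penalties with improved exponents for moderate dimensions}\label{sec:mod}

Put $t=s_n^{1/(2(d+3))}\le1/3$ and $z=1/(v_0t)$. Then (IV) reads
\[
w(v)=60v_0t\sqrt{s_n}\,v+(1+z^2)t^{-d}s_n+s_n .
\]
In particular $w(0)\ge4s_n$, so \eqref{small} gives $n/d>8\log(n/d+1)$. Since $\log(y+1)/y$ is decreasing and $8\log27>26$, this forces $n/d>26$. As $\log27>13/4$, we get
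\[
s_n\ge\frac{13}4\cdot\frac{d\gamma_n}n .
\]
Apply Theorem \ref{thm:pen}(a) with $\epsilon=3v_0t$. Comparing volumes for a maximal $\epsilon$-separated set gives $N\le(1+2v_0/\epsilon)^d\le t^{-d}$. Because $B_n^2\le\gamma_n$ and $\log(2d)\le d$, the slope and the constant term satisfy
\[
72B_nv_0t\sqrt{\frac{\log(2d)}n}\le60v_0t\sqrt{s_n},\qquad
\Big(3+\frac{2z}3\Big)\frac{N\gamma_n}n\le\Big(\frac{13}4+z^2\Big)\frac{t^{-d}\gamma_n}n\le(1+z^2)t^{-d}s_n .
\]
Hence (IV) is valid, and Theorem \ref{thm:main} is proved. \qed

\medskip
Theorem \ref{thm:pen}(a) gives more than we have used. With $N=1$ it yields the rate $\sqrt{(\log d)/n}$ known from \cite{EMW,BK}, up to logarithms in $n$. For fixed $d$, taking $\epsilon=n^{-1/(2(d+2))}$ improves the exponent in (IV) to $\frac12+\frac1{2(d+2)}$.

\section{The two lemmata}

\begin{lemma}\label{lem:main}
Let $Z_1,\dots,Z_n$ be independent random functions on $\R^2$. Suppose that each is $L$-Lipschitz for the maximum norm, where $L>0$, and that $\E e^{Z_i(z)}\le1$ for every $z$. To each $a$ in a countable set attach a number $A(a)$ and points $z_1(a),\dots,z_n(a)$ of $\R^2$. Then
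\[
\log\E\exp\sup_a\Big\{A(a)+\sum_iZ_i(z_i(a))\Big\}\le\E\sup_a\Big\{A(a)+L\sum_i\zeta_i\cdot z_i(a)\Big\},
\]
where the $\zeta_i$ are independent and uniform on $\{-1,1\}^2$.
\end{lemma}

\begin{proof}
By monotone convergence we may assume that the index set is finite.

First let $n=1$. Write $z(a)=(z^1(a),z^2(a))$ for the single point, and call the right side $M$. For $j=1,2$, put
\[
M_j^{\pm}=\max_a\{A(a)\pm Lz^j(a)\},\qquad p^j=\frac{M_j^+-M_j^-}{2L}.
\]
Checking the two signs of $z^j(a)-p^j$ shows that, for every $a$,
\[
A(a)+L|z^j(a)-p^j|\le\frac{M_j^++M_j^-}2\le M .
\]
The second inequality is Jensen's, applied to the other coordinate of $\zeta_1$. So $A(a)+L\|z(a)-p\|_\infty\le M$, and the Lipschitz property gives
\[
\max_a\{A(a)+Z_1(z(a))\}\le M+Z_1(p).
\]
The point $p$ is not random, so $\E e^{Z_1(p)}\le1$. This settles $n=1$.

For general $n$, exchange one term at a time. Let
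\[
F_i=\max_a\Big\{A(a)+\sum_{l\le i}Z_l(z_l(a))+L\sum_{l>i}\zeta_l\cdot z_l(a)\Big\},\qquad\Phi_i=\E_\zeta F_i .
\]
Apply H\"older's inequality, and then the case $n=1$ with all other terms absorbed into $A$:
\[
\log\E_{Z_i}e^{\Phi_i}\le\E_\zeta\log\E_{Z_i}e^{F_i}\le\Phi_{i-1}.
\]
Hence $\E e^{\Phi_n}\le e^{\Phi_0}$, which is the claim.
\end{proof}

\begin{lemma}\label{lem:ridge}
Let $\cG$ be the class $\{x\mapsto\phi(\theta\cdot x):\|\theta-\theta_0\|_1\le\epsilon\}$ or its negative. Put $W=\sup_{h\in\cG}\xi(h)$ and $\rho=2\epsilon\sqrt{n\log(2d)}$. Then $\E W\le\rho$, and $\mathbb{P}(W>\rho+y)\le e^{-y^2/(4n)}$ for $y>0$.
\end{lemma}

\begin{proof}
Replacing $\phi$ by $-\phi$ if necessary, take the positive sign. For $\lambda>0$, the $2n$ functions $Z_i(z)=\lambda\xi_i\phi(z^1)-\lambda^2/2$ satisfy the hypotheses of Lemma \ref{lem:main} with $L=\lambda$. Evaluate them at the points $(\theta\cdot x_i,0)$, for $\theta$ in a countable dense subset of the ball. The center $\theta_0$ contributes mean zero, so
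\[
\log\E e^{\lambda W}-n\lambda^2\le\lambda\,\E\sup_\theta\ \theta\cdot\sum_i\xi_ix_i=\lambda\epsilon\,\E\Big\|\sum_i\xi_ix_i\Big\|_\infty .
\]
The last norm is the maximum of $2d$ variables, each with moment generating function at most $e^{nr^2}$ at $r$. By Jensen's inequality its mean is at most $\inf_{r>0}\{r^{-1}\log(2d)+nr\}=\rho/\epsilon$. Thus $\log\E e^{\lambda W}\le\lambda\rho+n\lambda^2$. Dividing by $\lambda$ and letting $\lambda\downarrow0$ gives the bound on the mean. Markov's inequality with $\lambda=y/(2n)$ gives the tail.
\end{proof}

\section*{Acknowledgements}

Several ingredients come from earlier work. The independent copy of the inputs, the tail term $T_n$ and the calculation that produces $\gamma_n$ follow \cite{KB,HCB}. Grouping the terms of a network by a net is the idea of Makovoz \cite{Mak}, also used in \cite{KB}. Treating an $\ell_1$ penalty as selection among $\ell_1$ balls appears in \cite{MM}.

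Lemma \ref{lem:main} is a counterpart for Lipschitz functions of Vitale's Gaussian inequality \cite{Vit}, whose meaning for coding is developed in \cite{Mou}. In its proof, the point $p$ and the exchange of terms are those of the minimax forecaster for static experts \cite{CFH,CS,RSS}. Splitting a class into cells and bounding each through a Rademacher average is done by Gr\"unwald and Mehta \cite{GM}, following Opper and Haussler. The conclusions of Lemma \ref{lem:ridge} are classical \cite{LT,BM}. The contribution here is to combine these ideas in Theorem \ref{thm:kraft} and to deduce the whole of Theorem \ref{thm:main} from it.

\end{document}
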